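# Optimal average-case bounds for Plantinga–Vegter subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Gaussian or uniform random polynomial of degree at most $d$ with $t$ terms, in a fixed number $n$ of variables. Tonelli-Cueto and Tsigaridas proved that Plantinga–Vegter subdivision of the cube produces $O(d^{2n}t^{n+2})$ boxes on average. We show that the true order for their interval test is $d^{2n-1}t^n$. With a Taylor test of order $O(\log d)$, the same algorithm produces $O(d\log t)$ boxes for curves, $O(d^2\log d\log t)$ for surfaces, and $O(d^{2n-4}t^{(n-3)/2})$ for $n\ge4$. For $t\le d$ these bounds are optimal among all tests, apart from the factor $\log t$ when $n\le 3$. After an explicit change of coordinates, curves and surfaces need only polylogarithmically many boxes. No coordinatewise change achieves this for $n\ge4$. We also obtain the optimal bound $O(\log d)$ for the expected size of the Descartes tree, for every support.

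## 1. Introduction

### Setting

Let $I=[-1,1]$ and $d\ge2$. Let $M\subseteq\{\alpha\in\mathbb N^n:|\alpha|\le d\}$ contain $0$ and have $t\ge2$ elements. Call $M$ *admissible* if it also contains $e_1,\dots,e_n$. We study $f=\sum_{\alpha\in M}c_\alpha X^\alpha$ under the following hypothesis.

**(H)** The $c_\alpha$ are independent, have mean zero, and have densities bounded by $u\mapsto\rho e^{-2|u|}$.

This includes the *Gaussian* model (standard normal coefficients) and the *uniform* model (coefficients uniform on $I$) of [TT].

Constants in $O,\lesssim,\gtrsim,\asymp$ depend only on $n$ and $\rho$, unless stated otherwise. We write $\|\cdot\|$ for the Euclidean norm, $\|f\|_1=\sum|c_\alpha|$, and $\ell=1+\ln t$. Since $t\le(d+1)^n$, we have $\ell\lesssim\log d$.

The Plantinga–Vegter (PV) algorithm [PV] meshes a zero set by first subdividing $I^n$ into cubes $B$ that satisfy

$$C_f(B):\qquad 0\notin f(B)\quad\text{or}\quad\langle\nabla f(y),\nabla f(y')\rangle>0\ \text{ for all }y,y'\in B.$$

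The usual formulation has "$\ne0$", which is equivalent by connectedness. The algorithm applies a test to each cube and splits every rejected cube into $2^n$ equal cubes. A test is *sound* if it accepts only cubes satisfying $C_f(B)$. As in [BGT, CET1, TT], the complexity measure is the number $N$ of cubes in the final subdivision.

### Previous results

Burr, Gao and Tsigaridas [BGT] gave exponential worst-case bounds. Cucker, Ergür and Tonelli-Cueto [CET1, CET2] gave polynomial average bounds in a different model, that of dense polynomials with Kostlan weights.

For the present model, the best bound I know is [TT, Theorem 2.2]. It uses the *norm test*, which accepts a cube with centre $x$ and radius (half-width) $r$ if

$$|f(x)|>d\|f\|_1r\quad\text{or}\quad\|\nabla f(x)\|_1>\sqrt{2n}\,d^2\|f\|_1r.$$

For Gaussian and uniform $f$ with admissible support, it states that

$$\mathbb EN\lesssim d^{2n}t^{n+2}.$$

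For $n=1$ and admissible support, [TT, Theorem 2.3] bounds the expected size of the Descartes subdivision tree by $O(t\log d)$. Ergür, Tonelli-Cueto and Tsigaridas [ETT] later proved a polylogarithmic bound for random integer coefficients. It is the product of a width bound of order at least $\log^2d$ and a depth bound of order at least $\log d$.

### New results

Section 2 defines a sound *Taylor test* that costs $O(t\log^nd)$ arithmetic operations per box. Put

$$W_2=d,\qquad W_3=d^2\log d,\qquad W_n=d^{2n-4}\,t^{(n-3)/2}\quad(n\ge4).$$

**Theorem 1 (optimal bounds).** Let $n\ge2$.

(a) Under (H), for every admissible support, PV subdivision with the Taylor test satisfies $\mathbb EN\lesssim W_n\log t$ for $n=2,3$, and $\mathbb EN\lesssim W_n$ for $n\ge4$.

(b) Whenever $n+4\le t\le d$, there is an admissible support of size $t$ on which every sound test has $\mathbb EN\gtrsim W_n$, in both the Gaussian and uniform models.

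For curves and surfaces, a change of coordinates circumvents this lower bound. Put $A=d^2t$, $L=2\operatorname{arccosh}A$, and

$$\varphi(y)=\frac{\sinh Ly}{\cosh Ly+A},\qquad \phi=\frac{\varphi}{\varphi(1)},\qquad\Phi(y)=(\phi(y_1),\dots,\phi(y_n)).$$

The map $\Phi$ is an analytic diffeomorphism of $I^n$, isotopic to the identity. It carries the zero set of $f\circ\Phi$ to that of $f$, so one may mesh $f\circ\Phi$ instead.

**Theorem 2 (polylogarithmic bounds).**

(a) Accept a cube $B$ of radius $r$ when $r\le1/(16L)$ and the box $\Phi(B)$ passes the Taylor test for $f$. This is a sound test for $f\circ\Phi$. Under (H), for every admissible support,

$$\mathbb EN\lesssim\log^2t\,\log^2d\quad(n=2),\qquad\mathbb EN\lesssim\log^3t\,\log^4d\quad(n=3).$$

(b) For $n\ge4$ and $d\ge 2n$ there is an admissible support with $n+3$ elements such that, in the Gaussian and uniform models, $\mathbb EN\gtrsim d^{(n-3)/2}$ for every coordinatewise change of variables and every sound test.

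The next result improves the bound of [TT] without changing the test. It also shows that a different test is necessary for Theorem 1.

**Theorem 3 (the norm test).** Let $n\ge2$. Under (H), for every admissible support, the norm test gives $\mathbb EN\lesssim d^{2n-1}t^n$. In the Gaussian and uniform models, $\mathbb EN\asymp d^{2n-1}t^n$ for every admissible support.

**Theorem 4 (Descartes).** Let $n=1$. Under (H), for every support containing $0$, the Descartes subdivision tree on $I$ has expected size $O(\log d)$. This order is attained by Gaussian and uniform polynomials with five terms.

For dense polynomials, the upper bounds compare as follows.

| | [TT] | Theorem 3 | Theorem 1 | Theorem 2 |
|---|---|---|---|---|
| curves | $d^{12}$ | $d^7$ | $d\log d$ | $\log^4d$ |
| surfaces | $d^{21}$ | $d^{14}$ | $d^2\log^2d$ | $\log^7d$ |

### Method

The main step is Proposition 9. It says that a box whose size is $\delta$ times the local scale is rejected with probability $O(\delta^3)$, uniformly in the support. One factor $\delta^2$ comes from the value of $f$. The last factor comes from the gradient, whose distribution can be nearly degenerate. Lemma 7 shows that the higher derivatives are then small too.

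Several ingredients have precedents.

- Bounds on marginal densities were applied to PV subdivision in [CET1, TT], and Taylor forms in [BGT].
- Low-degree approximation on geometrically graded regions is used for univariate polynomials by Moroz [Mo].
- The distribution on exponents in Section 4 is the one behind the moment map in [MR].
- Cubic repulsion estimates for zeros of classical univariate ensembles appear in [TV].

Throughout, sums over $r$ run over $1,\frac12,\frac14,\dots$. There are $r^{-n}$ dyadic cubes of radius $r$, and

$$\mathbb EN\le1+2^n\sum_{B\text{ dyadic}}\mathbb P(B\text{ is rejected}).\tag{1}$$

## 2. The Taylor test

Consider an axis-parallel box with centre $x\in I^n$ and radii $r_1,\dots,r_n>0$. Let $r_+$ and $r_-$ be the largest and smallest radii. Products and absolute values of vectors are taken coordinatewise. Write

$$F(z)=f(x+rz)=\sum_\beta T_\beta z^\beta,\qquad T_\beta=\langle c,v_\beta\rangle,\qquad v_\beta=\Big(\tbinom\alpha\beta x^{\alpha-\beta}r^\beta\Big)_{\alpha\in M}.$$

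Put

$$g=(T_{e_1},\dots,T_{e_n}),\qquad k=1+\lceil\log_2(d^2t)\rceil,\qquad\omega=\max\big(1,\||x|+2r\|_\infty\big)^d,$$

$$R=\sum_{2\le|\beta|\le k}|\beta|\,|T_\beta|+\omega r_+^2\frac{\|f\|_1}{t}.$$

The **Taylor test** accepts the box if $|T_0|>\|g\|_1+R$ or $\|g\|>3R$.

Each monomial contributes to $O(k^n)$ of the required coefficients. With repeated squaring, the test therefore costs $O(t\log^nd)$ operations. A rejected box satisfies

$$|T_0|\le4\sqrt n\,R,\qquad\|g\|\le3R.\tag{2}$$

**Lemma 5.** We have $\sum_{|\beta|\ge2}|\beta||T_\beta|\le R$. Moreover, for each $j$,

$$\sum_{|\beta|\ge2,\ \beta_j\ge1}|\beta|\,\|v_\beta\|\le2td^2\omega\,r_jr_+.\tag{3}$$

*Proof.* Fix $\alpha\in M$ and write $(|x|+rz)^\alpha=\sum m_\beta z^\beta$, so that $m_\beta=|(v_\beta)_\alpha|$. Apply $\partial_j\sum_i\partial_i$ at $z=(2,\dots,2)$. This gives

$$\sum_\beta\beta_j(|\beta|-1)2^{|\beta|-2}m_\beta\le\alpha_j\,d\,\omega\,r_jr_+.$$

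The terms in (3) have $|\beta|\le2\beta_j(|\beta|-1)$, so summing over $\alpha$ proves (3).

Summing over $j$ instead, and using $2^{k-1}\ge d^2t$, gives $\sum_{|\beta|>k}|\beta|m_\beta\le\omega r_+^2/t$. Multiply by $|c_\alpha|$ and sum over $\alpha$ to get the first claim. ∎

Consequently, for $z\in I^n$,

$$|F(z)-T_0|\le\|g\|_1+R,\qquad\|\nabla F(z)-g\|\le R.$$

On an accepted box, either $f$ has no zero, or every $\nabla F(z)$ is nonzero and makes an angle at most $\arcsin\frac13<\pi/8$ with $g$. In particular, the test is sound on cubes.

## 3. A weighted small-ball estimate

A *gauge* is a finite sum $Z=\sum_j|\langle c,w_j\rangle|$ with deterministic vectors $w_j$. Its *weight* is $\sum_j\|w_j\|$. For example, $\|f\|_1/t$ has weight $1$.

A family $\xi=(\xi_1,\dots,\xi_m)$ of at most $n+2$ linear forms in $c$ is *standard* if one of the following holds:

- the forms are orthonormal;
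- they are a subfamily of $f(x)$ and the $\partial_if(x)$ with $e_i\in M$, for a fixed $x$.

Suppose the $c_\alpha$ are independent with densities at most $\rho$. Then a standard family has joint density $O(1)$. In the first case this is [RV, Theorem 1.1], which bounds the density of an $m$-dimensional orthogonal projection by $(C\rho)^m$. In the second case, match $f(x)$ with $c_0$ and $\partial_if(x)$ with $c_{e_i}$, and condition on the unmatched coefficients. The resulting affine map has determinant $1$.

**Lemma 6.** Assume (H). Let $\xi$ be standard and let $Z$ be a gauge of weight at most $1$. For Borel sets $\Omega$ and numbers $a_i>0$,

$$\mathbb E\big[e^Z\mathbf 1_{\xi\in\Omega}\big]\lesssim\operatorname{vol}\Omega,\tag{4}$$

$$\mathbb P\big(|\xi_i|\le a_iZ\text{ for all }i\big)\lesssim\prod_i\min(1,a_i).\tag{5}$$

*Proof.* By convexity and $e^{|u|}\le e^u+e^{-u}$, it suffices to prove (4) with $Z$ replaced by $\langle c,w\rangle$, where $\|w\|\le1$.

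Let $\mu_\alpha=\mathbb Ee^{w_\alpha c_\alpha}$. By (H),

$$1\le\mu_\alpha\le1+\tfrac12w_\alpha^2\,\mathbb E\big[c_\alpha^2e^{|c_\alpha|}\big]\le1+2\rho w_\alpha^2,$$

so $\prod\mu_\alpha\le e^{2\rho}$. Tilt the law of $c$ by the factor $e^{\langle c,w\rangle}/\prod\mu_\alpha$. The coefficients remain independent, with densities at most $\rho$. The tilted probability of $\{\xi\in\Omega\}$ is therefore $O(\operatorname{vol}\Omega)$, which proves (4).

For (5), discard the conditions with $a_i\ge1$. By (4), the part of the event where $j-1\le Z<j$ has probability $\lesssim e^{-j}j^m\prod\min(1,a_i)$. Sum over $j\ge1$. ∎

## 4. The probability of rejecting one box

Fix a box. Let $\sigma=\|v_0\|\in[1,\sqrt t]$, and let $\Pi$ be the orthogonal projection onto $v_0^\perp$. Let $\tau=\tau_1\ge\dots\ge\tau_n$ be the singular values of the matrix with rows $\Pi v_{e_i}$.

Give each exponent $\alpha\in M$ the probability $x^{2\alpha}/\sigma^2$. The symbols $\mathsf E$, $\operatorname{Var}$ and $\|\cdot\|_{L^q}$ refer to this auxiliary distribution.

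**Lemma 7.** Fix $\theta\in(0,\frac12]$. Let $S$ be a set of indices with $x_i\ne0$. Put $u_i=r_i/|x_i|$ and $Y=\sum_{i\in S}u_i\alpha_i$. Suppose that $\mathsf Ee^{Y/\delta}\le e$, where $\delta>0$ is sufficiently small in terms of $n$ and $\theta$. Then $\|v_{e_i}\|\le2\delta\sigma$ for $i\in S$, and

$$\sum\nolimits'|\beta|\,\|v_\beta\|\lesssim\delta^2\sigma,\qquad\sum\nolimits'|\beta|\,\|\Pi v_\beta\|\lesssim_\theta\delta\,(\delta\sigma)^\theta\tau^{1-\theta}.$$

Here $\sum'$ runs over the $\beta$ supported in $S$ with $|\beta|\ge2$.

*Proof.* We may assume $S\neq\emptyset$. From $y^q\le(q/e)^qe^y$ we get $\|Y\|_{L^q}\le q\delta$ for $q\ge1$.

For $\beta$ supported in $S$ with $|\beta|=j$, put $p_\beta(\alpha)=\binom\alpha\beta u^\beta\le Y^j/\beta!$. Up to a global sign, $v_\beta=(x^\alpha p_\beta(\alpha))_\alpha$. Hence

$$\|v_\beta\|=\sigma\|p_\beta\|_{L^2}\le\sigma\frac{(2j\delta)^j}{\beta!},\qquad\|\Pi v_\beta\|^2=\sigma^2\operatorname{Var}p_\beta.$$

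The first two claims follow, because $\sum_{|\beta|=j}1/\beta!=n^j/j!\le(en/j)^j$.

For the last claim, let $\alpha'$ be an independent copy of $\alpha$, and put

$$D=\max_{i\in S}u_i|\alpha_i-\alpha_i'|,\qquad Q=Y(\alpha)+Y(\alpha').$$

Then $D\le Q$ and $\|Q\|_{L^q}\le2q\delta$. Also

$$\mathsf ED^2\le2\sum_{i\in S}\operatorname{Var}(u_i\alpha_i)\le2n\tau^2/\sigma^2.$$

For integers $a\ge a'\ge0$ and $b\ge1$, Pascal's rule gives $\binom ab-\binom{a'}b\le(a-a')a^{b-1}/(b-1)!$. Changing one coordinate at a time, we obtain

$$|p_\beta(\alpha)-p_\beta(\alpha')|\le\frac j{\beta!}DQ^{j-1}\le\frac j{\beta!}D^{1-\theta}Q^{j-1+\theta}.$$

By Hölder's inequality,

$$\|\Pi v_\beta\|\le\frac{\sigma j}{\beta!}\|D\|_{L^2}^{1-\theta}\|Q\|_{L^{2j/\theta}}^{j-1+\theta}\lesssim\frac j{\beta!}\,\sigma^\theta\tau^{1-\theta}\delta^{\theta-1}\Big(\frac{4j\delta}\theta\Big)^j.$$

The last sum in the lemma is therefore

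$$\lesssim\sigma^\theta\tau^{1-\theta}\delta^{\theta-1}\sum_{j\ge2}j^2(4en\delta/\theta)^j\lesssim_\theta\sigma^\theta\tau^{1-\theta}\delta^{1+\theta}.\qquad∎$$

**Lemma 8.** Assume (H). Let $R=\sum_j|\langle c,w_j\rangle|$ be any gauge of weight at most $\sigma/(8\sqrt n)$, and let $\eta>0$ satisfy $\eta\ge\sum_j\|\Pi w_j\|$. Suppose that $\tau_n>0$ and that $\|v_{e_i}\|\le\sigma$ for all $i$. Then the event (2) has probability

$$\lesssim\frac\eta\sigma\prod_{i=1}^n\min\Big(1,\frac\eta{\tau_i}\Big).$$

*Proof.* For every vector $w$,

$$|\langle c,w\rangle-\langle c,\Pi w\rangle|\le|T_0|\,\|w\|/\sigma.$$

Put $R'=\sum_j|\langle c,\Pi w_j\rangle|$ and $g'=(\langle c,\Pi v_{e_i}\rangle)_i$. On the event (2),

$$R\le R'+\frac{|T_0|}{8\sqrt n}\le R'+\frac R2,\qquad\|g'\|\le\|g\|+\sqrt n\,|T_0|.$$

Thus $|T_0|\lesssim R'$ and $\|g'\|\lesssim R'$.

The singular value decomposition gives orthonormal vectors $q_1,\dots,q_n\in v_0^\perp$ with $\tau_i|\langle c,q_i\rangle|\le\|g'\|$. Apply (5) to the orthonormal forms $T_0/\sigma,\langle c,q_1\rangle,\dots,\langle c,q_n\rangle$, with $Z=R'/\eta$. ∎

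Now define

$$\varepsilon=\frac1{d^2t},\qquad\lambda=1+\ln\frac t{\sigma^2}\in[1,\ell],\qquad\kappa_i=\min\Big(d,\frac\lambda{1-|x_i|}\Big)\ge1,$$

$$\delta=\sum_{i=1}^n\frac{r_i\kappa_i}{\max(|x_i|,\varepsilon)},\qquad H=\sum_{|\beta|\ge2}|\beta|\,\|v_\beta\|+\omega r_+^2.$$

The gauge $R$ of the Taylor test has weight at most $H$.

**Proposition 9.** Assume (H), with $M$ admissible. The probability $P$ that the Taylor test rejects a given box in $I^n$ satisfies

$$P\lesssim\delta^3\min(1,\delta^2\sigma/r_-)^{n-1}.\tag{6}$$

For each fixed $a\in(0,1]$, it also satisfies

$$P\lesssim_a\delta^{1+2a}H^{1-a}\min(1,H/r_-)^{n-1}.\tag{7}$$

*Proof.* Put $\theta=a/(1+a)$, taking $a=1$ for (6). Let $\delta_0\le\frac12$ be sufficiently small in terms of $n$ and $a$.

Suppose first that $\delta>\delta_0$. Then (6) is trivial. By (2), we may apply (5) to $f(x),\partial_1f(x),\dots,\partial_nf(x)$ with $Z=R/H$. This gives $P\lesssim\min(1,H)\min(1,H/r_-)^n$, which implies (7).

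From now on assume $\delta\le\delta_0$.

*Step 1: the exponential moment.* Let $S=\{i:|x_i|\ge\varepsilon\}$. For $i\in S$,

$$\mathsf Ee^{(1-|x_i|)\alpha_i}\le\mathsf E|x_i|^{-\alpha_i}\le t/\sigma^2\le e^\lambda.$$

Jensen's inequality, together with $\alpha_i\le d$, gives $\mathsf Ee^{\alpha_i/\kappa_i}\le e$. Since $\sum_{i\in S}u_i\kappa_i\le\delta$, convexity gives $\mathsf Ee^{Y/\delta}\le e$. So Lemma 7 applies.

*Step 2: the singular values.* For $w\in\mathbb R^n$, the vector $\sum w_i\Pi v_{e_i}$ equals $\sum w_iv_{e_i}-sv_0$ for some $s$. Its coordinates at $0$ and $e_i$ are $-s$ and $w_ir_i-sx_i$. Its norm is therefore at least $|w_i|r_i/\sqrt2$ for each $i$. Hence

$$\tau\ge r_+/\sqrt2,\qquad\tau_n\ge r_-/\sqrt{2n}.$$

*Step 3: the remaining terms.* We have $r_i\le\delta/\kappa_i\le\frac12\max(1/d,1-|x_i|)$. Thus $r_+\le\delta$ and $\omega\le e$.

For $j\notin S$ we have $r_j\le\delta\varepsilon$, so $\|v_{e_j}\|\le\sqrt t\,d\,r_j\le\delta$. With Lemma 7, this gives $\|v_{e_i}\|\le2\delta\sigma$ for all $i$, and hence $\tau\lesssim\delta\sigma$.

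By (3), the terms of $H$ not covered by Lemma 7, including $\omega r_+^2$, have sum

$$\lesssim\delta r_+\lesssim\delta\tau\lesssim\delta(\delta\sigma)^\theta\tau^{1-\theta}\lesssim\delta^2\sigma.$$

Put $\eta=\sum_{|\beta|\ge2}|\beta|\|\Pi v_\beta\|+\omega r_+^2$. We have shown that

$$\eta\le H\lesssim\delta^2\sigma,\qquad\eta\lesssim_a\delta(\delta\sigma)^\theta\tau^{1-\theta}.$$

*Step 4: conclusion.* Raising the last inequality to the power $1+a$ gives $\eta^{1+a}\lesssim_a\delta^{1+2a}\sigma^a\tau$. For small $\delta_0$, Lemma 8 applies and yields

$$P\lesssim\frac{\eta^2}{\sigma\tau}\min(1,\eta/r_-)^{n-1}\lesssim_a\delta^{1+2a}(\eta/\sigma)^{1-a}\min(1,\eta/r_-)^{n-1}.$$

Since $\sigma\ge1$ and $\eta\le H\lesssim\delta^2\sigma$, both (6) and (7) follow. ∎

## 5. Proof of Theorem 1(a)

We estimate the sum in (1), ignoring the root cube. Put $r_*=1/(d^2\sqrt t)$.

Let $\operatorname{avg}$ denote the average over the centres of the dyadic cubes of radius $r\le\frac12$. For a convex function $\chi$ on $(0,1)$, the midpoint rule gives

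$$\operatorname{avg}\chi(|x_i|)\le\int_0^1\chi.\tag{8}$$

### Large cubes: $r>1/(4d)$

We have $\delta\le2\ell r\sum_i1/\operatorname{dist}(x_i,\{-1,0,1\})$. These distances are odd multiples of $r$. Each multiple occurs for at most four of the $1/r$ values of $x_i$. By (6),

$$\operatorname{avg}P\lesssim r\sum_{j\ge1}\min(1,\ell/j)^3\lesssim\ell r.$$

The large cubes thus contribute $O(\ell d^{n-1})$. This is within the claimed bound for every $n\ge2$.

### Small cubes: $r\le1/(4d)$

Put

$$b_i=1-|x_i|+\frac1d,\qquad b=\min_ib_i,\qquad U=\max_i\kappa_i,\qquad V=\frac{\ell}{\max(\min_i|x_i|,\varepsilon)}.$$

Separating the cases $|x_i|\ge\frac12$ and $|x_i|<\frac12$ gives $\delta\le2nr\max(U,V)$. We will use the elementary estimate

$$d^2\sum_{r\le1/(4d)}r^{3-n}\min(1,r/r_*)^{n-1}\lesssim W_n.\tag{9}$$

For $n=2$ the largest $r$ dominates this sum. For $n=3$ there are $O(\log d)$ levels above $r_*$. For $n\ge4$ the terms with $r\asymp r_*$ dominate.

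**Cubes with $U\ge V$.** Since $U\le d$, estimate (6) gives

$$P\lesssim r^3U^3\min\Big(1,\frac\sigma{\sqrt t}\,\frac r{r_*}\Big)^{n-1}.\tag{10}$$

We have $\kappa_i\le2/\big(1/d+(1-|x_i|)/\ell\big)$, so (8) gives $\operatorname{avg}U^3\lesssim\ell d^2$. By (9), these cubes contribute $O(\ell W_n)$.

For $n\ge4$ the factor $\ell$ can be removed. We have $U\le2\lambda/b$, and (8) gives $\operatorname{avg}b^{-3}\lesssim d^2$. Moreover,

$$\lambda^3(\sigma/\sqrt t)^{1/2}=\lambda^3e^{-(\lambda-1)/4}\lesssim1.$$

In (10), use $\min(1,y)^{n-1}\le y^p$ with $p=\frac12$ and with $p=n-1$. The contribution is then

$$\lesssim d^2\sum_rr^{3-n}\min\big((r/r_*)^{1/2},(r/r_*)^{n-1}\big)\lesssim d^2r_*^{3-n}=W_n.$$

**Cubes with $U<V$.** We first bound $H$. Since $|x_i|+b/2\le e^{1/d-b_i/2}$, the binomial theorem gives

$$|(v_\beta)_\alpha|\le(2r/b)^{|\beta|}\prod_i(|x_i|+b/2)^{\alpha_i}\le e\,(2r/b)^{|\beta|}e^{-\sum_i\alpha_ib_i/2}.$$

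Here $2r/b\le\frac12$, $b_i\le2$ and $\omega\le e$. Taking the Euclidean norm over $\alpha$ and summing over $\beta$, we get

$$H\lesssim r^2b^{-2}\min\Big(\sqrt t,\ \prod_ib_i^{-1/2}\Big).$$

Thus $H/r\lesssim r/r_*$ and $H\lesssim r^2G$, where $G=b^{-2}\prod b_i^{-1/2}\gtrsim1$. Apply (7) with $a=1/(12n+28)$:

$$P\lesssim r^3\,V^{1+2a}\,G\,\min(1,r/r_*)^{n-1}.$$

From the definition of $V$ and from $b\ge1/d$,

$$V^{1+2a}\le\ell^2\varepsilon^{-3a}\prod_i|x_i|^{a-1},\qquad G\lesssim d^{3/2+a}\prod_i(1-|x_i|)^{a-1}.$$

The function $(u(1-u))^{a-1}$ is convex and integrable on $(0,1)$, and $\varepsilon^{-1}\lesssim d^{n+2}$. Applying (8) in each coordinate gives

$$\operatorname{avg}(V^{1+2a}G)\lesssim\ell^2d^{3/2+a(3n+7)}=\ell^2d^{7/4}\lesssim d^2.$$

By (9), these cubes contribute $O(W_n)$. ∎

## 6. Proof of Theorem 1(b)

If a dyadic cube violates $C_f$, so do all its ancestors. Every sound test therefore splits it, and $N$ is at least the number of such cubes. We may assume that $d$ is large. The construction below also works for $n=1$.

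**The support.** Put $q=\lfloor d/3\rfloor$ and $m=\lfloor(t-n-1)/3\rfloor$. Then $1\le m\le q$ and $m\asymp t$. Choose $\mathcal A\subseteq\{0,\dots,d\}$ of size $t-n+1$ that contains $0$, $1$ and the disjoint triples

$$\{d-j,\ d-j-q,\ d-j-2q\},\qquad0\le j<m.$$

Let $M=\mathcal Ae_1\cup\{e_2,\dots,e_n\}$. Then $f=h(X_1)+\sum_{i\ge2}c_{e_i}X_i$, where $h$ has support $\mathcal A$.

**The distribution of the jet.** Fix a dyadic cube with centre $x$ and radius $r\le1/(4d)$, where $x_1\in[1-1/d,1]$. Consider

$$J=(J_0,J_1,J_2)=t^{-1/2}\big(h(x_1),\ h'(x_1)/d,\ h''(x_1)/d^2\big).$$

The matrix expressing $\sqrt t\,J$ in the coefficients of $h$ has entries in $[0,1]$. By Vandermonde's formula, its minor on a triple $\{a_1,a_2,a_3\}$ has absolute value

$$2(q/d)^3x_1^{a_1+a_2+a_3-3}\gtrsim1.$$

There are $m\asymp t$ disjoint triples. Hence all eigenvalues of the covariance matrix of $J$ are $\asymp1$.

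In both models $J$ is centred and log-concave. An isotropic log-concave density on $\mathbb R^3$ is bounded below by an absolute positive constant on the ball of radius $1/9$ [LV, Theorem 5.14]. So there is a constant $\gamma\in(0,1]$ such that $J$ has density $\gtrsim1$ on $[-2\gamma,2\gamma]^3$.

**A bad event.** Condition on values of $c_{e_2},\dots,c_{e_n}$ with $\sum_{i\ge2}|c_{e_i}|\le\gamma$. This inequality holds with probability $\gtrsim1$. Put $s=rd$. The conditions

$$-\gamma s^2/8\le f(x)/\sqrt t<0,\qquad|J_1|\le\gamma s/8,\qquad\gamma\le J_2\le2\gamma\tag{11}$$

say that $J$ lies in a box of volume $\asymp s^3$ inside $[-2\gamma,2\gamma]^3$.

The gauge

$$Z=\frac1{e\sqrt t}\sum_{j\ge0}\frac{|h^{(3+j)}(x_1)|}{j!\,d^{3+j}}$$

has weight at most $1$, and $|h'''|\le e\sqrt t\,d^3Z$ on $[x_1-r,x_1+r]$. Apply (4) after orthonormalizing $J$. It shows that (11) and $Z>\Lambda$ hold together with probability $O(e^{-\Lambda}s^3)$. For a large constant $\Lambda\ge1$, therefore, (11) and $Z\le\Lambda$ hold together with probability $\gtrsim s^3$.

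Suppose that this event occurs and that

$$2r_*\le r\le\gamma/(8e\Lambda d).\tag{12}$$

Taylor's formula gives

$$\frac{f(x\pm re_1)}{\sqrt t}\ge\gamma s^2\Big(\frac12-\frac18-\frac18-\frac1{48}\Big)>0,\qquad\pm h'(x_1\pm r)\ge\frac{\gamma s}2\,d\sqrt t\ge\gamma.$$

Since $f(x)<0$, the cube contains a zero. The gradients at $x\pm re_1$ have inner product at most $-\gamma^2+\sum_{i\ge2}c_{e_i}^2\le0$. So the cube violates $C_f$.

**Counting.** There are $\gtrsim r^{-n}/d$ eligible cubes of each radius in (12). Hence

$$\mathbb EN\gtrsim d^2\sum_{r\text{ in }(12)}r^{3-n}\gtrsim W_n.\qquad∎$$

## 7. Proof of Theorem 2

### Part (a)

**Estimates for $\phi$.** Recall that $A=1/\varepsilon$. For $y\in[0,1]$, write $K=\cosh Ly\in[1,2A^2-1]$. Then

$$\varphi'=L\frac{1+AK}{(K+A)^2},\qquad(\ln\varphi')'=L\sinh(Ly)\Big(\frac A{1+AK}-\frac2{K+A}\Big).$$

The second formula gives $|(\ln\varphi')'|\le2L$. The first gives

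$$\frac1{8A}\le\frac{\varphi'}L\le\frac{\min(K,A)}{K+A}\le\min(\varphi+\varepsilon,\,1-\varphi).$$

Also $0<1-\varphi(1)\le1/(2A-1)\le\varepsilon$, so $\varphi\le\phi\le\varphi+\varepsilon$ on $[0,1]$. Since $\phi$ is odd, on all of $I$ we have

$$|(\ln\phi')'|\le2L,\qquad\varepsilon/8\le\phi'\le2L\big(\min(|\phi|,1-|\phi|)+\varepsilon\big).\tag{13}$$

**Soundness.** Let $B$ have radius $r\le1/(16L)$, and let $\Phi(B)$ have centre $x$ and radii $r_i$. By (13), $\phi'$ varies by a factor at most $e^{1/4}$ along each side of $B$. The ratio $r_i/r$ is one of its values on the $i$th side.

If $y\in B$ and $\Phi(y)=(x_i+r_iz_i)_i$, then

$$r\,\nabla(f\circ\Phi)(y)=\Delta\,\nabla F(z),\qquad\Delta=\operatorname{diag}\big(r\phi'(y_i)/r_i\big).$$

Here $\|\Delta-\mathrm{Id}\|\le e^{1/4}-1<\frac13$. Suppose that $\Phi(B)$ is accepted and contains a zero of $f$. By Section 2, all gradients of $f\circ\Phi$ on $B$ then lie within angle $2\arcsin\frac13<\pi/4$ of $g$. So the test is sound.

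**Counting.** By (13) and the bound on the variation of $\phi'$,

$$\varepsilon r\lesssim r_i\lesssim Lr\big(\min(|x_i|,1-|x_i|)+\varepsilon\big).$$

If $|x_i|\le\frac12$, then $\kappa_i\le2\ell$. If $|x_i|>\frac12$, then $\kappa_i(1-|x_i|+\varepsilon)\le\ell+1$. In both cases the $i$th term of $\delta$ is $O(\ell Lr)$.

Put $\nu=\ell L\asymp\log t\log d$. By (6),

$$P\lesssim\min(1,\nu r)^3\min\big(1,\nu^2r\sqrt t/\varepsilon\big)^{n-1}.$$

This also holds trivially for $r>1/(16L)$.

For $n=2$, (1) gives $\mathbb EN\lesssim\sum_rr^{-2}\min(1,\nu r)^3\lesssim\nu^2$.

For $n=3$, each level contributes $O(\nu^3)$, and after $O(\log d)$ levels the bounds decay geometrically. Hence $\mathbb EN\lesssim\nu^3\log d$. ∎

### Part (b)

Let $q=\lfloor d/(2n)\rfloor$, which we may assume is large. Put $w=(X_1\cdots X_n)^q$, and take

$$f=c_0+\sum_ic_{e_i}X_i+p_1w+p_2w^2=p_2(w-w_0)^2+\gamma+\sum_ic_{e_i}(X_i-1),$$

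where $w_0=-p_1/(2p_2)$ and $\gamma=c_0+\sum c_{e_i}-p_2w_0^2$. The event

$$p_2\in[\tfrac12,1],\qquad w_0\in[\tfrac14,\tfrac12],\qquad\sum|c_{e_i}|\le\tfrac14,\qquad\gamma\in[-2/q,-1/q]$$

has probability $\gtrsim1/q$. Indeed, the first three conditions have probability $\gtrsim1$, and the last confines $c_0$ to a subinterval of $I$ of length $1/q$. Assume that this event occurs.

Work in the corner $x_i=e^{-s_i/q}$, $s\in[0,1]^n$. There $w=e^{-\sum s_i}$ and $|\sum c_{e_i}(x_i-1)|\le1/(4q)$. It follows that:

- $f<0$ where $w=w_0$;
- where $|w-w_0|\ge3/\sqrt q$, we have $f>0$, and each $\partial_if=2p_2q(w-w_0)w/x_i+c_{e_i}$ has the sign of $w-w_0$.

Suppose that an axis-parallel box contains two points of the corner with $w=w_0$ whose parameters satisfy $\|s-s'\|_1\ge48/\sqrt q$. It then contains their coordinatewise maximum and minimum. At these two points, $w=w_0e^{\pm\|s-s'\|_1/2}$. These values lie on opposite sides of $w_0$, at distance at least $3/\sqrt q$ from it.

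The box thus contains a zero of $f$, and two points at which every partial derivative has opposite signs. Coordinatewise diffeomorphisms preserve these properties and map cubes to axis-parallel boxes. So such a box cannot be the image of an accepted cube.

The slice $\sum s_i=\ln(1/w_0)\in[\ln2,\ln4]$ of $[0,1]^n$ contains $\gtrsim q^{(n-1)/2}$ points at mutual distance at least $48/\sqrt q$. Each needs its own box. Therefore $\mathbb EN\gtrsim q^{(n-1)/2}/q\asymp d^{(n-3)/2}$. ∎

## 8. Proof of Theorem 3

**Upper bound.** Apply (5) to $f(x),\partial_1f(x),\dots,\partial_nf(x)$ with $Z=\|f\|_1/t$. The norm test rejects a cube of radius $r$ with probability $\lesssim dtr\min(1,d^2tr)^n$. By (1),

$$\mathbb EN\lesssim dt\sum_rr^{1-n}\min(1,d^2tr)^n\lesssim dt\,(d^2t)^{n-1}.$$

**Lower bound.** On $[-\frac12,\frac12]^n$ we have

$$\|\nabla f\|_1\le G:=\sum_\alpha|\alpha|2^{1-|\alpha|}|c_\alpha|,\qquad\mathbb EG\lesssim1.$$

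In both models, $\mathbb P(|c_\alpha|\le\frac18)\le\frac18$. Apply Markov's inequality to $G$ and to the number of $\alpha\ne0$ with $|c_\alpha|\le\frac18$. For a suitable constant $C\ge1$, the event

$$G\le C,\qquad\sum_{\alpha\ne0}|c_\alpha|\ge t/32$$

has probability at least $\frac12$. It does not involve $c_0$. Condition on values of the nonconstant coefficients in this event.

We may assume that $dt$ is large. Choose a dyadic $r$ with $32C\le d^2tr<64C$. There are $\gtrsim r^{-n}$ dyadic cubes of radius $r$ whose centre $y$ satisfies $\|y\|_\infty<1/(2C)$. For each of them $|f(y)-c_0|\le\frac12$. So $|f(y)|\le1/(2d)$ holds with conditional probability $\gtrsim1/d$.

Suppose that it holds. Consider this cube or any ancestor, with centre $x$ and radius $r'\ge r$. Then $x\in[-\frac12,\frac12]^n$, and

$$|f(x)|\le\frac1{2d}+Cr'\le d\|f\|_1r',\qquad\|\nabla f(x)\|_1\le C\le d^2\|f\|_1r'.$$

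All these cubes are rejected, so the cube with centre $y$ is reached and split. Hence $\mathbb EN\gtrsim r^{-n}/d\asymp d^{2n-1}t^n$. ∎

## 9. Proof of Theorem 4

The Descartes solver bisects an interval when its sign-variation count is at least $2$. This count is at least the number of roots in the open interval. We use the one-circle and two-circle theorems (see [KM]):

- the count is $0$ if the open disc having the interval as diameter contains no root;
- the count is $1$ if the union of the two open discs circumscribing the equilateral triangles on the interval contains exactly one root, counted with multiplicity.

So if an interval with centre $x$ and radius $r$ is bisected, the disc $|z-x|<2r$ contains at least two roots.

Use the notation of Section 2 with radius $2r$, and now put $R=\sum_{j\ge2}j|T_j|$. The mean of $F'$ on the segment between two roots in the unit disc is zero. Hence bisection implies $|T_1|\le R$ and $|T_0|\le2R$, and in particular (2).

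**Intervals in $[-\frac12,\frac12]$.** The binomial theorem gives $\|v_j\|\le(8r)^j\big(\sum_{\alpha\ge0}(3/4)^{2\alpha}\big)^{1/2}$. So $R$ has weight $O(r^2)$ when $r\le1/16$. By (5), applied to $f(x)$ alone, bisection has probability $O(r^2)$. These intervals contribute $O(1)$ in total.

**Intervals in $[\frac12,1]$.** The interval $[-1,-\frac12]$ is symmetric. Let

$$\psi(s)=\ln\sum_{\alpha\in M}e^{\alpha s}.$$

This function is convex, with $0<\psi'\le d$. Define $w(s)>0$ by $\psi(s+w(s))=\psi(s)+1$, and put $\kappa(x)=1/w(2\ln x)$. Then $\mathsf Ee^{\alpha/\kappa(x)}=e$.

Apply Lemmas 7 and 8 with $\delta=4r\kappa(x)$ and $\theta=\frac12$. Neither lemma needs $1\in M$, and $\tau>0$ because $t\ge2$. For small $\delta$ we may take $\eta^2\lesssim\delta^3\sigma\tau$. So bisection has probability $\lesssim\min(1,r\kappa(x))^3$.

Differentiating the definition of $w$ gives

$$w'(s)=\frac{\psi'(s)}{\psi'(s+w)}-1\le0,$$

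so $\kappa$ is nondecreasing. Bound the term for each interval by its average over $[x,x+r]$. The expected number of bisections is then

$$\lesssim\int_{1/2}^1\sum_rr^{-1}\min(1,r\kappa(y))^3\,dy\lesssim\int_{1/2}^1\kappa(y)\,dy\le\int_{-\ln4}^0\frac{ds}{w(s)}.$$

Convexity gives $w\,\psi'(s+w)\ge1$. Hence $w'\le w\psi'-1$, that is,

$$1/w\le\psi'-(\ln w)'.$$

We have $\psi\ge0$, $\psi(0)=\ln t$ and $w(0)\ge1/d$. Also $w(-\ln4)\le3$, because $\psi(-\ln4)\le\ln\frac43$ and $\psi(s)\ge s$ for $s\ge0$. The last integral is therefore at most $\ln t+\ln(3d)=O(\log d)$.

**Sharpness.** Use Section 6 with $n=1$, $t=5$ and the largest dyadic $r$ in (12), so that $r\asymp1/d$. With probability $\gtrsim1$, a fixed dyadic interval of radius $r$ has two roots in its interior. That interval and its $\asymp\log d$ ancestors are all bisected. ∎

## 10. Other distributions and limitations

Hypothesis (H) enters the upper bounds only through (5). Suppose instead only that the coefficients are independent, with densities at most $\rho$ and $\mathbb Ee^{2|c_\alpha|}\le\rho$. This covers the zintzo polynomials of [TT] whose coefficients have bounded subgaussian and anti-concentration constants.

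If the coefficients are centred, the moment computation in Lemma 6 still gives $\mathbb Ee^Z\lesssim1$. For a cube of radius $r$, split the event in (5) at $Z=\Lambda:=(n+1)\ln(e/r)$. Its probability is then

$$\lesssim\Lambda^{n+1}\prod_i\min(1,a_i)+r^{n+1}.$$

The sums in Sections 5 and 7 decay geometrically after $O(\log d)$ levels. So Theorems 1(a) and 2(a) hold with an extra factor $\log^{n+1}d$.

If the coefficients are not centred, their means add $O(\sqrt t)$ to $Z$. The extra factor is then $(\sqrt t+\log d)^{n+1}$.

Three limitations remain.

1. A factor $\log t$ separates the two bounds in Theorem 1 for $n=2,3$, and the lower bound is proved only for $t\le d$.
2. The dependence of the constants on $n$ is not tracked.
3. The results concern the expected size of the subdivision in exact arithmetic. They do not address higher moments, bit complexity or the subsequent construction of the mesh.
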